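\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ci}{\perp\!\!\!\perp}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\neigh}{ne}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Infinite Graphical Markov Models, One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For infinitely many random variables, the pairwise Markov property with respect to a graph need not imply the global one. Montague and Rajaratnam proved that it does under an intersection property and a decorrelation property, and established both properties for classes of Gaussian and binary processes. We give short, self-contained proofs of these results. For the two classes of processes we prove a single statement: an event which can be described without any one variable outside a set $D$ can be described by the variables in $D$. In the Gaussian case, where the original proof is hardest, this follows by showing that the zero set of a Fourier transform is invariant under enough translations. No conditional densities or estimates on inverse covariance matrices are needed. The argument also shows that the covariance decay hypothesis of the Gaussian theorem can be deleted.
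\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A graphical model records conditional independences by means of a graph whose vertices are random variables. It is usually specified through its missing edges (the pairwise Markov property) and used through its separating sets (the global Markov property). For finitely many variables, Pearl and Paz \cite{PP} showed that the intersection property of conditional independence makes the two descriptions equivalent. For infinitely many variables more is required: the global property can fail even for extremal Gibbs states on a lattice \cite{Kessler}.

Montague and Rajaratnam \cite{MR} developed a general theory for the infinite case. They reduced the equivalence of the Markov properties to a general intersection property (P5*), and derived (P5*) from two conditions called (IIP) and (DCP). They then verified these conditions for Gaussian processes with bounded spectrum and decaying covariances, and for binary processes with positivity and mixing assumptions. The first reduction is a few lines of combinatorics, which we do not improve; it is recalled in Appendix \ref{app}. Our purpose is to simplify the three probabilistic theorems, and above all the Gaussian one. We know of no earlier proofs of them besides those in \cite{MR}.

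Our approach draws on several existing ideas. Dawid \cite{Dawid} and Florens, Mouchart and Rolin \cite{FMR} expressed the ordinary intersection property through the intersection of two completed $\sigma$-algebras, and Proposition \ref{prop:ssp} applies their idea to infinitely many. Eichler \cite{Eichler12} used the same viewpoint for time series with finitely many components, obtaining the required identity from positivity and a condition much like (DCP). Two-sided spectral bounds are an established hypothesis for graphical models of such time series \cite{Dahlhaus,Eichler07}. The correspondence between intersections of Gaussian subspaces and intersections of their $\sigma$-algebras belongs to the classical theory of Gaussian Markov fields \cite{Mandrekar,Rozanov}; a recent treatment of two subspaces by Wiener chaos is in \cite[Appendix H]{Xu}. We prove the case we need directly, by the standard device of testing against exponentials \cite{Janson}. Hilbert space methods are also used in \cite{WP} to characterize the global Markov property of a Gaussian process. What we add is the observation that these ideas replace the analytic part of \cite{MR}, under weaker hypotheses.

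The results are stated in Section \ref{sec:results}, and Section \ref{sec:prelim} lists the textbook facts we use. We then treat general sequences (Section \ref{sec:general}), Gaussian processes (Section \ref{sec:gauss}) and discrete processes (Section \ref{sec:disc}). No result of \cite{MR} is assumed.

\subsection{Motivation}
There are two reasons to revisit these proofs.
\begin{enumerate}
\item The Gaussian argument in \cite{MR} is long. It constructs conditional laws given infinitely many variables as subsequential limits (Theorem 6.2 there), factorizes their densities (Lemma 6.3), and differentiates the densities and bounds the resulting fourfold sums (Lemma 6.5). Two further limiting arguments (Lemma 5.8 and Theorem 5.7) then give (P5*). Here all of this is replaced by Proposition \ref{prop:ssp} and Section \ref{sec:gaussproof}, which together take about a page.
\item The decay hypothesis, which involves four iterated convolutions of a bound on the covariances, has to be checked in every application. It turns out to be needed only for those estimates, and not for the conclusion.
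\end{enumerate}

\section{Summary of Main Results}\label{sec:results}

Let $(X_n)_{n\in\N}$ be real random variables, where $\N=\{1,2,\dots\}$, and put $X_A=(X_n)_{n\in A}$. We write $A\ci B\mid D$ when $\sigma(X_A)$ and $\sigma(X_B)$ are conditionally independent given $\sigma(X_D)$. We also put
\[
\T_{D,n}=\sigma(X_D,X_n,X_{n+1},\dots),\qquad \T_D=\bigcap_n\T_{D,n}.
\]
In the next two definitions, $A,B,C,D$ range as usual over pairwise disjoint subsets of $\N$, which may be infinite unless stated otherwise.

\begin{defi}\label{def:markov}
Let $\mathcal G$ be an undirected graph on $\N$, and let $\neigh(j)$ be the set of neighbors of $j$. The pairwise, local and global \emph{Markov properties} are:
\begin{itemize}
\item (P*) $\{j\}\ci\{k\}\mid\N\setminus\{j,k\}$ for all distinct nonadjacent $j,k$;
\item (L*) $\{j\}\ci\N\setminus(\{j\}\cup\neigh(j))\mid\neigh(j)$ for all $j$;
\item (G*) $A\ci B\mid D$ whenever every path from $A$ to $B$ meets $D$.
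\end{itemize}
\end{defi}

\begin{defi}[\cite{MR}]\label{def:props}
The general intersection, infinite intersection and decorrelation properties are:
\begin{itemize}
\item (P5*) if $A$ is partitioned into finite sets $A_k$, and $A_k\ci B\mid D\cup(A\setminus A_k)$ for every $k$, then $A\ci B\mid D$;
\item (IIP) if $A,B,C$ are finite, $A\ci B\mid C\cup D$ and $A\ci C\mid B\cup D$, then $A\ci B\cup C\mid D$;
\item (DCP) every event of $\T_D$ differs by a null set from an event of $\sigma(X_D)$.
\end{itemize}
\end{defi}

The first result is the general criterion \cite[Theorem 5.7 and Corollary 2.4]{MR}.

\begin{thm}\label{thm:general}
Properties (IIP) and (DCP) together imply (P5*). Under (P5*), the properties (P*), (L*) and (G*) are equivalent for every graph on $\N$.
\end{thm}

The next two results contain Theorems 2.5 and 2.8 of \cite{MR}, respectively.

\begin{thm}\label{thm:gauss}
Let $(X_n)_{n\in\N}$ be a Gaussian process. Suppose there are constants $0<c\le C<\infty$ such that, for every finite $A$, all eigenvalues of the covariance matrix of $X_A$ lie in $[c,C]$. Then (IIP), (DCP) and (P5*) hold.
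\end{thm}

\begin{rek}\label{rek:decay}
In \cite{MR} it is assumed in addition that $|\cov(X_j,X_k)|\le g_0(j,k)$, where $g_0$ and the matrices $g_{r+1}=g_r+g_r^2$ satisfy $\sum_k g_r(j,k)k^{\epsilon}<\infty$ for some $\epsilon>0$, all $j$ and all $r\le4$. Example \ref{exa:slow} shows that this is a real restriction.
\end{rek}

\begin{thm}\label{thm:disc}
Let $(X_n)_{n\in\N}$ be $\{0,1\}$-valued, and assume the following.
\begin{enumerate}
\item For each $j$ there is $c_j>0$ such that $\P(X_j=0,\,X_J=b)\ge c_j\,\P(X_J=b)$ for all finite $J\subseteq\N\setminus\{j\}$ and all $b\in\{0,1\}^J$.
\item For each $D\subseteq\N$ and $m\in\N$ there are functions $\gamma_n$ with $\gamma_n(X_D)\to0$ almost surely, such that for every $n$ and every $E\in\T_{D,n}$,
\[
\var\bigl(\P(E\mid X_1,\dots,X_m,X_D)\bigm| X_D\bigr)\le\gamma_n(X_D)\quad\text{almost surely.}
\]
\end{enumerate}
Then (IIP), (DCP) and (P5*) hold.
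\end{thm}

\begin{rek}
Condition (2) is that of \cite{MR}. Condition (1) is a special case of the positivity assumption there, which bounds from below the conditional probability of every pattern on every finite set. We need only the value $0$ at a single site, a condition familiar in lattice models as the presence of a ``safe symbol.''
\end{rek}

\section{Preliminaries}\label{sec:prelim}

\subsection{Conditional Independence}
We take the probability space to be complete. Let $\F_A$ be the $\sigma$-algebra generated by $X_A$ and the null sets, and abbreviate $\F_{-j}=\F_{\N\setminus\{j\}}$. An event lies in $\F_A$ exactly when it differs by a null set from an event of $\sigma(X_A)$. Thus (DCP) says that $\T_D\subseteq\F_D$. The following facts can be found in \cite{Kallenberg}.
\begin{itemize}
\item \emph{Doob's criterion.} $A\ci B\mid D$ holds if and only if $\P(E\mid\F_{A\cup D})$ is $\F_D$-measurable for every $E\in\F_B$. By the $\pi$-$\lambda$ theorem, it suffices to consider events $E$ determined by finitely many of the variables $X_n$, $n\in B$.
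\item \emph{L\'evy's upward theorem.} If $f$ is bounded and $\F_\N$-measurable, then for every $D$ we have $\E[f\mid X_1,\dots,X_m,X_D]\to f$ almost surely as $m\to\infty$.
\end{itemize}

\subsection{Characteristic Functions and Gaussian Variables}
We use two more standard facts.
\begin{itemize}
\item \emph{Fourier uniqueness.} Suppose $f$ is bounded and $\F_\N$-measurable, and $\E[fe^{ih}]=0$ for every finite real linear combination $h$ of the $X_n$. Then $f=0$ almost surely. Indeed, a finite signed measure on $\mathbb R^m$ is determined by its Fourier transform, so $\E[f\mid X_1,\dots,X_m]=0$ for all $m$, and L\'evy's theorem applies.
\item \emph{Orthogonality and independence} \cite[Chapter 1]{Janson}. The elements of the closed real linear span in $L^2$ of a centered Gaussian process are centered and jointly Gaussian. Such an element $w$ satisfies $\E e^{iw}=e^{-\|w\|^2/2}$, and it is independent of $\F_A$ if it is orthogonal to every $X_n$ with $n\in A$.
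\end{itemize}

\section{Intersection Properties for Infinite Sets of Random Variables}\label{sec:general}

\subsection{A Single-Site Condition}
Theorems \ref{thm:gauss} and \ref{thm:disc} will both be proved by checking the following property.

\begin{defi}
The sequence $(X_n)$ has the \emph{single-site property} (SSP) if
\[
\bigcap_{j\notin D}\F_{-j}\subseteq\F_D\qquad\text{for every proper subset }D\text{ of }\N.
\]
\end{defi}

\begin{prop}\label{prop:ssp}
Property (SSP) implies (P5*), (IIP) and (DCP).
\end{prop}

\begin{proof}
All three statements are trivial when $D=\N$, so let $D\ne\N$. Assume the hypothesis of (P5*), let $E\in\F_B$, and put $f=\P(E\mid\F_{A\cup D})$. Then $f$ is $\F_{-j}$-measurable for every $j\notin D$. This is clear if $j\notin A$. If $j\in A_k$, it holds because $f$ is $\F_{D\cup(A\setminus A_k)}$-measurable, by Doob's criterion. By (SSP), $f$ is $\F_D$-measurable, and so $A\ci B\mid D$.

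Property (IIP) follows from (P5*) with two blocks. Finally, $\T_D\subseteq\T_{D,j+1}\subseteq\F_{-j}$ for each $j\notin D$, so (SSP) gives (DCP).
\end{proof}

\begin{rek}
This proof of (P5*) uses neither the finiteness of the blocks nor the disjointness of $A$, $B$ and $D$. In Theorems \ref{thm:gauss} and \ref{thm:disc}, therefore, (P5*) holds without these restrictions.
\end{rek}

\subsection{The General Criterion}
The same random variable $f$ gives a direct proof that (IIP) and (DCP) imply (P5*). Since $f$ stays fixed, neither backward martingale convergence nor approximation of events is needed. Sections \ref{sec:gauss} and \ref{sec:disc} do not depend on this implication.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Assume the hypothesis of (P5*). By Doob's criterion we may take $B$ finite. List the blocks as $A_1,A_2,\dots$, adding empty ones if necessary, and put $J_n=A_1\cup\dots\cup A_n$ and $D_n=D\cup(A\setminus J_n)$. Then
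\[
B\ci J_n\mid D_n\qquad\text{for all }n.
\]
The case $n=1$ is given, and the inductive step is (IIP) for the finite sets $B,J_n,A_{n+1}$ and the conditioning set $D_{n+1}$.

Hence, for $E\in\F_B$ and each $n$, the variable $f=\P(E\mid\F_{A\cup D})$ has a $\sigma(X_{D_n})$-measurable version $f_n$. Each $j\notin D$ lies in only finitely many $D_n$, so $\limsup_n f_n$ is a $\T_D$-measurable version of $f$. By (DCP), $f$ is $\F_D$-measurable, which proves (P5*). The assertion about the Markov properties is Proposition \ref{prop:graph}.
\end{proof}

\section{Gaussian Processes}\label{sec:gauss}

\subsection{The Single-Site Property for Gaussian Processes}\label{sec:gaussproof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By Proposition \ref{prop:ssp} it suffices to prove (SSP). Subtracting the means, we may assume that the process is centered. Let $H_A$ be the closed real linear span of $\{X_n:n\in A\}$ in $L^2$. Write $H=H_\N$ and $H_{-j}=H_{\N\setminus\{j\}}$, and take orthogonal complements within $H$. Fix a proper subset $D$ of $\N$.

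The eigenvalue bounds say that
\[
c\sum_n a_n^2\le\Bigl\|\sum_n a_nX_n\Bigr\|^2\le C\sum_n a_n^2
\]
for finitely supported $a$. So $a\mapsto\sum_n a_nX_n$ extends to a linear homeomorphism of $\ell^2(\N)$ onto $H$, which carries $\ell^2(A)$ onto $H_A$ for every $A$. A sequence vanishing at each $j\notin D$ is supported in $D$, and therefore
\begin{equation}\label{eq:linear}
\bigcap_{j\notin D}H_{-j}=H_D.
\end{equation}

Now let $E\in\bigcap_{j\notin D}\F_{-j}$, and put
\[
f=1_E-\P(E\mid\F_D),\qquad Z=\{h\in H:\E[fe^{ih}]=0\}.
\]
The set $Z$ is closed, because $|f|\le1$ and $|e^{ih}-e^{ih'}|\le|h-h'|$. It contains $H_D$, because $\E[f\mid\F_D]=0$.

Let $j\notin D$, and write any $h\in H$ as $v+w$ with $v\in H_{-j}$ and $w\in H_{-j}^\perp$. Then $fe^{iv}$ is $\F_{-j}$-measurable and $w$ is independent of $\F_{-j}$, so
\[
\E[fe^{ih}]=\E[fe^{iv}]\,e^{-\|w\|^2/2}.
\]
Whether $h$ belongs to $Z$ thus depends only on $v$. In other words, $Z$ is invariant under translation by $H_{-j}^\perp$.

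It follows that $Z$ contains the linear span of $H_D$ and all the spaces $H_{-j}^\perp$, $j\notin D$. This span is dense in $H$: by \eqref{eq:linear}, a vector orthogonal to it lies both in $H_D$ and in $H_D^\perp$. Hence $Z=H$. Fourier uniqueness gives $f=0$, that is, $E\in\F_D$.
\end{proof}

\subsection{Examples}

\begin{exa}\label{exa:slow}\textbf{(Slowly decaying covariances.)}
Let $s(\theta)=2$ for $|\theta|\le\pi/2$ and $s(\theta)=1$ otherwise, and let $(X_n)$ be Gaussian with
\[
\cov(X_j,X_k)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(j-k)\theta}s(\theta)\,d\theta.
\]
By Parseval's identity, Theorem \ref{thm:gauss} applies with $c=1$ and $C=2$. However, $\cov(X_1,X_{1+k})=\sin(k\pi/2)/(k\pi)$ for $k\ge1$. These numbers are not absolutely summable, so the condition in Remark \ref{rek:decay} fails.
\end{exa}

\begin{exa}\textbf{(Neither eigenvalue bound can simply be omitted.)}
Let $Y_0,Y_1,\dots$ be independent standard normal variables. If $X_1=X_2=X_3=Y_0$ and $X_n=Y_n$ for $n>3$, all eigenvalues are at most $3$, but (IIP) fails for the sets $\{1\},\{2\},\{3\}$ and $D=\emptyset$.

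Next take $X_n=Y_0+Y_n$, a Gaussian variant of an example in \cite{MR}. All eigenvalues are now at least $1$. By the law of large numbers, any infinite subfamily determines $Y_0$, so (P*) holds for the graph with no edges. But (G*) fails, since $\cov(X_1,X_2)=1$.
\end{exa}

\section{Discrete Processes}\label{sec:disc}

For binary variables, the role of the translations is played by the maps that reset one coordinate to zero.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Again it suffices to prove (SSP). We may assume that the $X_n$ are the coordinates on $\{0,1\}^\N$. Let $R_j$ be the map that replaces the $j$th coordinate by $0$. By condition (1) and the monotone class theorem,
\[
c_j\,\P(G)\le\P(G\cap\{X_j=0\})\qquad\text{for all }G\in\sigma(X_{\N\setminus\{j\}}).
\]
For a Borel set $M$ we may take $G=R_j^{-1}M$, and then $G\cap\{X_j=0\}\subseteq M$. Thus $R_j^{-1}$ takes null sets to null sets, and almost sure identities remain valid after composition with $R_j$.

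Let $E\in\bigcap_{j\notin D}\F_{-j}$, which we may take to be Borel. For $j\notin D$, the indicator $1_E$ agrees almost surely with a function not involving the $j$th coordinate, and so $1_E\circ R_j=1_E$ almost surely. Composing successively with the maps $R_j$ for $j<n$, $j\notin D$, we obtain an event $E_n\in\T_{D,n}$ that differs from $E$ by a null set.

We finish with the zero-one argument of \cite[Lemma 5.8]{MR}. Fix $m$, apply condition (2) to $E_n$, and let $n\to\infty$. This shows that $\P(E\mid X_1,\dots,X_m,X_D)$ has conditional variance zero given $X_D$, so it is $\F_D$-measurable. As $m\to\infty$ it tends to $1_E$ by L\'evy's theorem, and hence $E\in\F_D$.
\end{proof}

\appendix
\section{From General Intersection to Graph Separation}\label{app}

For completeness we include the combinatorial step. Both the statement and the argument are those of \cite[Theorem 2.3]{MR}. Definition \ref{def:markov} and property (P5*) make sense for any ternary relation $\cdot\perp\cdot\mid\cdot$ on the subsets of an arbitrary set $V$. Consider the following rules:
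\begin{itemize}
\item \emph{symmetry:} $A\perp B\mid D$ implies $B\perp A\mid D$;
\item \emph{decomposition:} $A\perp B\cup C\mid D$ implies $A\perp B\mid D$;
\item \emph{weak union:} $A\perp B\cup C\mid D$ implies $A\perp B\mid C\cup D$.
\end{itemize}
Conditional independence obeys the first two by definition. It obeys the third by Doob's criterion, since $\F_D\subseteq\F_{C\cup D}$.

\begin{prop}\label{prop:graph}
For a relation obeying these three rules, and any graph on $V$, we have (G*) $\Rightarrow$ (L*) $\Rightarrow$ (P*). If the relation also satisfies (P5*), then (P*) $\Rightarrow$ (G*).
\end{prop}

\begin{proof}
The neighbors of $j$ separate it from all remaining vertices, so (G*) gives (L*). Weak union turns (L*) into (P*).

Assume (P*) and (P5*), and let $D$ separate $A$ from $B$. Delete $D$ from the graph, let $A'$ be the union of the components that meet $A$, and let $B'$ be the union of the others. Then $B\subseteq B'$, and no edge joins $A'$ to $B'$. For each $j\in A'$, we combine (P*) with (P5*) for the partition of $B'$ into singletons to get $B'\perp\{j\}\mid D\cup(A'\setminus\{j\})$. By symmetry and (P5*) for the partition of $A'$ into singletons, $A'\perp B'\mid D$. Decomposition and symmetry now give $A\perp B\mid D$.
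\end{proof}

\end{document}
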